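# Equidistribution of Farey rays directly from mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved that the normal rays from a convex set to an orbit of horoballs, paired with their images under the geodesic flow, equidistribute towards the product of a skinning measure and a measure on a truncated stable leaf. Their proof rests on the equidistribution theorem for common perpendiculars. We give a short proof that uses no earlier counting or equidistribution theorem. Mixing, applied to an explicit test function, gives exactly the required limit with each term averaged over two auxiliary boundary points. A compactness argument removes the averaging.

## 1. The theorem

### Setting

Let $X$ be a proper CAT($-1$) space, for instance a complete simply connected manifold of curvature at most $-1$ or a proper $\mathbb R$-tree. Fix $o\in X$. Put $\overline X=X\cup\partial_\infty X$ and $\beta_\eta(x,y)=\lim_{z\to\eta}\big(d(x,z)-d(y,z)\big)$.

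Let $\Gamma$ be a nonelementary discrete group of isometries, with a Patterson density $(\mu_x)_{x\in X}$ of dimension $\delta=\delta_\Gamma<\infty$. These are nonzero finite measures on $\partial_\infty X$ such that
$$\gamma_*\mu_x=\mu_{\gamma x},\qquad d\mu_x(\eta)=e^{-\delta\beta_\eta(x,y)}\,d\mu_y(\eta).\tag{1}$$
The second formula also defines $d\mu_x(\eta)$ when $x$ depends on $\eta$.

Let $\mathcal R$ be the space of maps $\ell:\mathbb R\to X$ that, for some $\tau\in[0,\infty]$, are constant up to time $-\tau$ and isometric afterwards. It carries the topology of locally uniform convergence, and $\ell\mapsto\ell(0)$ is proper. The endpoints of $\ell$ are $\ell_-\in\overline X$ and $\ell_+\in\partial_\infty X$. The *rays* have $\tau=0$, and the *lines*, which form the subspace $\mathcal G$, have $\tau=\infty$. Write $g^t\ell=\ell(\cdot+t)$. The Bowen–Margulis measure on $\mathcal G$ is
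$$d\tilde m(\ell)=d\mu_{\ell(0)}(\ell_-)\,d\mu_{\ell(0)}(\ell_+)\,dr,$$
where $dr$ is length along the flow.

For a nonempty closed convex set $C$, let $P_C:\overline X\setminus\partial_\infty C\to C$ be the closest point map. For $\eta$ at infinity, $P_C\eta$ minimises $\beta_\eta(\cdot,o)$ on $C$. The skinning measure on $\partial_\infty X\setminus\partial_\infty C$ is
$$d\sigma_C(\eta)=d\mu_{P_C\eta}(\eta).$$

Fix a nonempty closed convex set $D\ne X$ and a horoball $H=\{h\le0\}$, where $h$ is a Busemann function at $\xi\in\partial_\infty X$. Put $U=\partial_\infty X\setminus\partial_\infty D$. Two measures appear in the limit.

- The rays from $P_D\zeta$ to $\zeta\in U$ form the normal bundle $\partial^1_+D$. They are the rays with $d(\rho(r),D)=r$ for all $r\geq 0$, so they form a closed set. Let $\tilde\sigma^+$ be the measure $\sigma_D$ transported to $\partial^1_+D$.
- A line ending at $\xi$ has coordinates $\ell_-$ and $s=-h(\ell(0))$. On these lines put
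$$d\tilde\mu^{0+}=d\mu_{\ell(0)}(\ell_-)\,ds=e^{-\delta s}\,d\sigma_H(\ell_-)\,ds.$$
Let $\tilde\mu^{0+}_{t_0}$ be its restriction to $\{s\ge t_0\}$.

An invariant measure $\tilde\omega$ induces a measure $\omega$ on the quotient by the usual rule
$$\int\bar f\,d\omega=\int f\,d\tilde\omega,\qquad \bar f=\sum_\gamma f\circ\gamma,\quad f\in C_c.\tag{2}$$
Every compactly supported continuous function on the quotient is such an $\bar f$. Let $m$, $\sigma^+$ and $\mu^{0+}_{t_0}$ be induced by $\tilde m$, $\sum_{\Gamma/\Gamma_D}\gamma_*\tilde\sigma^+$ and $\sum_{\Gamma/\Gamma_H}\gamma_*\tilde\mu^{0+}_{t_0}$, where $\Gamma_D,\Gamma_H$ are the stabilisers.

When $\gamma\xi\in U$, let $\rho_\gamma\in\partial^1_+D$ be the ray ending at $\gamma\xi$. The group $\Gamma_D\cap\gamma\Gamma_H\gamma^{-1}$ fixes $\rho_\gamma$, so it is finite. Let $m_\gamma$ be the inverse of its order. Note that $d(D,\gamma H)>0$ implies $\gamma\xi\in U$. We write $\Delta$ for Dirac masses.

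**Theorem 1.** *Assume that $m$ is finite and mixing. Fix $t_0\in\mathbb R$, and let $I_t=\{\gamma\in\Gamma:0<d(D,\gamma H)\le t-t_0\}$.*

*(a) As $t\to+\infty$, for weak-star convergence on $\mathcal R^2$,*
$$\|m\|e^{-\delta t}\sum_{\gamma\in I_t}\Delta_{\rho_\gamma}\otimes\Delta_{\gamma^{-1}g^t\rho_\gamma}\longrightarrow\tilde\sigma^+\otimes\tilde\mu^{0+}_{t_0}.$$

*(b) If the families of distinct translates of $D$ and of $H$ are locally finite, then for weak-star convergence on $(\Gamma\backslash\mathcal R)^2$,*
$$\|m\|e^{-\delta t}\sum_{\gamma\in\Gamma_D\backslash I_t/\Gamma_H}m_\gamma\,\Delta_{\Gamma\rho_\gamma}\otimes\Delta_{\Gamma g^t\rho_\gamma}\longrightarrow\sigma^+\otimes\mu^{0+}_{t_0}.$$

*Both statements remain true if one adds to $I_t$ the elements with $\gamma\xi\in U$ and $d(D,\gamma H)=0$.*

For a manifold, push (b) forward by the proper continuous map $\ell\mapsto\dot\ell(0^+)$ to the unit tangent bundle. This gives the main theorem of Parkkonen and Paulin [PP24, Theorems 1.1 and 3.4(1)]. Their Theorem 1.1 omits the weights $m_\gamma$, which equal $1$ when $\Gamma$ is torsion-free. Section 4.3 treats this omission for groups with torsion.

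### Previous work

Marklof [Mar10, Theorem 6] proved the equidistribution of Farey fractions at constant density on expanding horospheres in the space of lattices. Lutsko [Lut22, Theorem 6.1] treated finitely generated Fuchsian groups with a cusp.

The only proof of the general theorem that I know is that of [PP24]. It has two layers.

1. It invokes the joint equidistribution of common perpendiculars ([PP17]; [BPP19, Theorem 11.3]), which extends a theorem of Roblin [Rob03]. That result is derived from mixing using thin neighbourhoods built from Hamenstädt balls, a quantitative lemma creating common perpendiculars, and estimates for the masses of intersections.
2. It passes from perpendiculars to flowed rays, using a subdivision along the flow, a uniform continuity study of stable leaves, and several approximations.

### What is new

The contribution is the proof in Section 3. It replaces both layers by one exact computation and one compactness lemma. Two choices make this possible.

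- We apply mixing to a function of a *pair* of lines that depends on the difference of their time coordinates. The time integral can then be evaluated exactly, so no neighbourhood has to shrink and no time interval is subdivided.
- We allow backward endpoints to lie in $\overline X$. Flowed rays and their limiting lines then share one system of coordinates, and neither has to be approximated by the other.

The proof works in every proper CAT($-1$) space and does not require $\sigma^+$ or $\mu^{0+}_{t_0}$ to be finite. Section 4, which is not needed for Theorem 1, gives the discrete-time and narrow-convergence variants stated in [PP24].

Counting by mixing is Margulis's idea [Mar04], and working on the boundary follows Roblin. Thickening a function along stable leaves is a standard device; see [Bab02, OS13]. The emphasis on the convergence property and continuous Gromov products also appears in [BCZZ24].

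## 2. Standard facts

We use the following basic geometry. See [Bou95] and [DSU17, Chapter 3] for (F1), and [BPP19, Chapter 2] for (F2) and (F3).

**(F1)** The Busemann cocycle is continuous. The Gromov product $(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$ extends continuously to $\overline X\times\overline X\times X\to[0,\infty]$. It is infinite exactly when $y=z\in\partial_\infty X$. Passing to the limit in the definitions gives
$$2(\eta|y)_x=d(x,y)+\beta_\eta(x,y),\qquad 2(\eta|\zeta)_x=\beta_\eta(x,z)+\beta_\zeta(x,z)\tag{3}$$
for $x,y\in X$ and any $z$ on the line from $\eta$ to $\zeta$.

**(F2)** The closest point maps $P_C$ are continuous on $\overline X\setminus\partial_\infty C$. Also $\partial_\infty H=\{\xi\}$.

**(F3)** The Hopf coordinates $\big(\ell_-,\ell_+,\beta_{\ell_+}(o,\ell(0))\big)$ identify $\mathcal G$ homeomorphically with $\{(\eta,\zeta):\eta\ne\zeta\}\times\mathbb R$. One may add any continuous function of the endpoints to the time coordinate.

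**(F4)** (Convergence property.) Suppose that $\gamma_no\to z_+$ and $\gamma_n^{-1}o\to z_-$, with $z_\pm\in\partial_\infty X$. If $\zeta_n$ does not accumulate at $z_-$, then $\gamma_n\zeta_n\to z_+$.

Property (F4) follows from (F1) and the identity $(\gamma o|\gamma\zeta)_o=d(o,\gamma o)-(\gamma^{-1}o|\zeta)_o$.

We use the mixing hypothesis in the form
$$\|m\|\sum_{\gamma\in\Gamma}\int\Phi(\ell,\gamma^{-1}g^t\ell)\,d\tilde m(\ell)\longrightarrow\iint\Phi\,d\tilde m\,d\tilde m\qquad\big(\Phi\in C_c(\mathcal G^2)\big).\tag{4}$$
For $\Phi=\varphi\otimes\psi$, this is the definition of mixing for $\bar\varphi,\bar\psi$, by (2). Any $\Phi$ is a uniform limit of linear combinations of such products with supports in a fixed compact set. The errors are dominated by small multiples of one fixed product, so (4) holds in general.

## 3. Proof of Theorem 1

### Step 1. Coordinates

Put
$$Z=U\times(\overline X\setminus\{\xi\})\times\mathbb R,\qquad\nu=\sigma_D\otimes\sigma_H\otimes e^{-\delta s}ds.$$
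Both sides of (a) are carried by the closed set $\partial^1_+D\times\{\ell\in\mathcal R:\ell_+=\xi\}$. The map
$$(\rho,\ell)\longmapsto\big(\rho_+,\ \ell_-,\ -h(\ell(0))\big)$$
is a continuous injection of this set into $Z$. It is proper. Indeed, over a compact subset of $Z$, the points $\rho(0)=P_D\rho_+$ and $P_H\ell_-$ stay bounded by (F2). The second lies on $\ell$, along which $h$ decreases at unit speed, so $\ell(0)$ stays bounded too. The map is therefore a closed embedding, and it suffices to prove convergence in $Z$.

The measure $\tilde\sigma^+\otimes\tilde\mu^{0+}$ becomes $\nu$. For $t\ge0$, the pair $(\rho_\gamma,\gamma^{-1}g^t\rho_\gamma)$ becomes
$$p_t(\gamma)=(\gamma\xi,\ y_\gamma,\ t-\lambda_\gamma),\qquad\text{where } y_\gamma=\gamma^{-1}P_D(\gamma\xi),\quad\lambda_\gamma=h(y_\gamma).$$
We give functions the value $0$ at undefined points. We shall prove that
$$S_t(F):=\|m\|e^{-\delta t}\sum_{\gamma\in\Gamma}F(p_t(\gamma))\longrightarrow\nu(F)\qquad\text{for all }F\in C_c(Z).\tag{5}$$

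Statement (a) follows by restricting to $\{s\ge t_0\}$, whose boundary is $\nu$-null. Indeed, $d(D,\gamma H)=\max(\lambda_\gamma,0)$, because $P_D(\gamma\xi)$ minimises $h\circ\gamma^{-1}$ on $D$. The terms with $\lambda_\gamma\le0$ have $s\ge t$, so they leave every compact set and may be kept or discarded.

The support of $\mu_o$ has at least two points, since $\Gamma$ is nonelementary. By a partition of unity, we may thus assume that $F$ is supported in the interior of a compact box $K=K_1\times K_2\times K_3\subset Z$, where neither $K_1$ nor $K_2$ contains $\operatorname{supp}\mu_o$.

Choose continuous $a,a'\ge0$ on $\partial_\infty X$, with supports $A,A'$, such that
$$\alpha=a\mu_o\ \text{ and }\ \alpha'=a'\mu_o\ \text{ are probability measures},\qquad A\cap K_1=A'\cap K_2=\emptyset.$$
Write $a_x=d\alpha/d\mu_x$ and $a'_x=d\alpha'/d\mu_x$. These densities are jointly continuous by (1).

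### Step 2. An exact computation

For lines with $\ell_+\in U$, respectively $\ell_-\ne\xi$, define the time coordinates
$$u(\ell)=\beta_{\ell_+}(P_D\ell_+,\ell(0)),\qquad v(\ell)=\beta_{\ell_-}(\ell(0),P_H\ell_-).$$
Both increase by $t$ under $g^t$. Fix $\chi\in C_c(\mathbb R)$ with $\chi\ge0$ and $\int\chi=1$, and set
$$\Phi(\ell,\ell')=F\big(\ell_+,\ \ell'_-,\ v(\ell')-u(\ell)\big)\ \chi(u(\ell))\ a_{\ell(0)}(\ell_-)\ a'_{\ell'(0)}(\ell'_+).$$
By (F3) and the disjointness conditions on $A$ and $A'$, we have $\Phi\in C_c(\mathcal G^2)$. We compute both sides of (4).

*Right side.* By (1),
$$a_{\ell(0)}(\ell_-)\,d\tilde m(\ell)=e^{\delta u}\,d\alpha(\ell_-)\,d\sigma_D(\ell_+)\,du,$$
$$a'_{\ell'(0)}(\ell'_+)\,d\tilde m(\ell')=e^{-\delta v}\,d\sigma_H(\ell'_-)\,d\alpha'(\ell'_+)\,dv.$$
Substituting $s=v-u$ gives $\iint\Phi\,d\tilde m\,d\tilde m=\nu(F)$.

*Left side.* Fix $\gamma$. Let $\ell$ run from $\eta$ to $\gamma\zeta$, and put $\ell'=\gamma^{-1}g^t\ell$. By (1),
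$$d\mu_{\ell(0)}(\gamma\zeta)=e^{-\delta t}d\mu_{\ell(t)}(\gamma\zeta)=e^{-\delta t}d\mu_{\ell'(0)}(\zeta).$$
Hence
$$a_{\ell(0)}(\eta)\,a'_{\ell'(0)}(\zeta)\,d\tilde m(\ell)=e^{-\delta t}\,d\alpha(\eta)\,d\alpha'(\zeta)\,du.$$
The number $L_\gamma(\eta,\zeta)=u(\ell)-v(\gamma^{-1}\ell)$ does not depend on the origin of $\ell$. So the argument of $F$ in $\Phi(\ell,\ell')$, namely
$$q_t(\gamma,\eta,\zeta)=\big(\gamma\zeta,\ \gamma^{-1}\eta,\ t-L_\gamma(\eta,\zeta)\big),$$
does not depend on $u$, and $\chi$ integrates to $1$. Thus (4) says exactly that
$$\overline S_t(F):=\|m\|e^{-\delta t}\sum_{\gamma\in\Gamma}\iint F\big(q_t(\gamma,\eta,\zeta)\big)\,d\alpha(\eta)\,d\alpha'(\zeta)\longrightarrow\nu(F).\tag{6}$$
This holds for every continuous $F$ supported in $K$. It remains to replace $q_t$ by $p_t$.

### Step 3. Removing the auxiliary points

**Lemma 2.** *Let $t_n\to+\infty$, $\gamma_n\in\Gamma$ and $(\eta_n,\zeta_n)\in A\times A'$. Put $p_n=p_{t_n}(\gamma_n)$ and $q_n=q_{t_n}(\gamma_n,\eta_n,\zeta_n)$. Suppose that for each $n$ at least one of $p_n,q_n$ is defined and lies in $K$. Then, along a subsequence, both are defined and converge to the same point of $K$.*

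*Proof.* Write $y_n,\lambda_n,L_n$ for the corresponding values of $y,\lambda,L$. Pass to a subsequence such that $\gamma_n^{\pm1}o\to z_\pm\in\overline X$, $\eta_n\to\eta\in A$, and either all $p_n$ or all $q_n$ lie in $K$. We first show that
$$z_+\in K_1,\qquad z_-\in K_2\cap\partial_\infty X.\tag{7}$$

Suppose that $p_n\in K$. The points $P_D(\gamma_n\xi)$ are bounded, so $y_n\in K_2$ stays at bounded distance from $\gamma_n^{-1}o$. Since $h(y_n)=t_n+O(1)\to\infty$, both $z_\pm$ are at infinity and $z_-\in K_2$. In particular $z_-\ne\xi$, so $z_+=\lim\gamma_n\xi\in K_1$ by (F4).

Suppose that $q_n\in K$. Let $\ell_n$ be the line from $\eta_n$ to $\gamma_n\zeta_n$ with $u(\ell_n)=0$, and let $\ell_n'=\gamma_n^{-1}g^{t_n}\ell_n$. Their coordinates lie in $A\times K_1\times\{0\}$ and $K_2\times A'\times K_3$. By (F3) we may assume that they converge to lines $\ell$ and $\ell'$. Then $\gamma_no$ stays at bounded distance from $\gamma_n\ell'_n(0)=\ell_n(t_n)$, which tends to $\ell_+\in K_1$. Likewise $\gamma_n^{-1}o$ stays at bounded distance from $\ell'_n(-t_n)$, which tends to $\ell'_-\in K_2$. This proves (7).

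By (7), $z_+\notin A$ and $z_-\notin A'\cup\{\xi\}$. Applying (F4) to $\gamma_n$ and $\gamma_n^{-1}$ gives
$$\gamma_n\xi\to z_+,\qquad\gamma_n\zeta_n\to z_+,\qquad\gamma_n^{-1}\eta_n\to z_-.$$
So $p_n$ and $q_n$ are eventually both defined. By (F2), the points $x_n=P_D(\gamma_n\xi)$ and $x'_n=P_D(\gamma_n\zeta_n)$ tend to $P_Dz_+$. Hence $y_n=\gamma_n^{-1}x_n\to z_-$. The first two coordinates of $p_n$ and $q_n$ thus have the same limits.

For the third coordinate, note that $w_n=P_Hy_n$ and $w'_n=P_H(\gamma_n^{-1}\eta_n)$ both tend to $P_Hz_-$. Eventually $y_n\notin H$, so
$$\lambda_n=d(y_n,w_n)=d(x_n,\gamma_nw_n)=d(x'_n,\gamma_nw'_n)+o(1).$$
On the other hand, for $z$ on the line from $\eta_n$ to $\gamma_n\zeta_n$, the definition of $L_n$ and (3) give
$$\begin{aligned}L_n&=\beta_{\gamma_n\zeta_n}(x'_n,z)+\beta_{\eta_n}(\gamma_nw'_n,z)\\&=d(x'_n,\gamma_nw'_n)+2(\eta_n|\gamma_n\zeta_n)_{x'_n}-2(\eta_n|\gamma_nw'_n)_{x'_n}.\end{aligned}$$
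Both Gromov products tend to $(\eta|z_+)_{P_Dz_+}<\infty$. Therefore $L_n-\lambda_n\to0$, and the compactness of $K_3$ finishes the proof. ∎

Choose a continuous $F_1\ge0$, supported in $K$ and equal to $1$ on $\operatorname{supp}F$. Let $\varepsilon>0$. For all large $t$, we claim that
$$\big|F(p_t(\gamma))-F(q_t(\gamma,\eta,\zeta))\big|\le\varepsilon\,F_1(q_t(\gamma,\eta,\zeta))\qquad\text{on }\Gamma\times A\times A'.\tag{8}$$
Otherwise there is a sequence of violations with $t_n\to\infty$. In each of them, $p_n$ or $q_n$ lies in $\operatorname{supp}F$. By Lemma 2, along a subsequence both tend to one point of $\operatorname{supp}F$. The left side of (8) then tends to $0$ and the right side to $\varepsilon$, a contradiction.

Integrate (8) against the probability measure $\alpha\otimes\alpha'$ and sum over $\gamma$. This gives
$$|S_t(F)-\overline S_t(F)|\le\varepsilon\,\overline S_t(F_1).$$
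By (6) for $F$ and $F_1$, we get $\limsup_t|S_t(F)-\nu(F)|\le\varepsilon\,\nu(F_1)$. This proves (5), and hence (a).

### Step 4. The quotient

For $t\ge t_0$, the measures in (a) are carried by the set
$$\{(\rho,\ell):\rho(0)\in D,\ d(\ell(0),H)\le|t_0|\}.$$
So (a) may be summed over any locally finite families of convex sets and horoballs, since only a fixed finite number of pairs contribute on a given compact set. This is [PP24, Theorem 3.1].

Apply this to the translates of $D$ and $H$. Put $G=\Gamma\times\Gamma$, $G_0=\Gamma_D\times\Gamma_H$ and $\omega_\gamma=(\rho_\gamma,\gamma^{-1}g^t\rho_\gamma)$. For $f\in C_c(\mathcal R^2)$, let $\bar f=\sum_{\theta\in G}f\circ\theta$. By (a) and (2),
$$\|m\|e^{-\delta t}\sum_{\theta\in G/G_0}\ \sum_{\gamma\in I_t}f(\theta\omega_\gamma)\longrightarrow(\sigma^+\otimes\mu^{0+}_{t_0})(\bar f).$$
For $(k,k')\in G_0$ we have $(k,k')\omega_\gamma=\omega_{k\gamma k'^{-1}}$. The elements $k\gamma k'^{-1}$ run through the double coset of $\gamma$ exactly $1/m_\gamma$ times. So this double coset contributes $m_\gamma\bar f(\omega_\gamma)$ to the double sum. This proves (b) and completes the proof of Theorem 1. ∎

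## 4. Complements

### 4.1 Discrete time

Let $X$ be a locally finite simplicial tree on which $\Gamma$ acts by automorphisms. Let $D,H$ be simplicial subtrees and let $o$ be a vertex. Take $T=\mathbb Z$ or $T=2\mathbb Z$, and assume that $\Gamma$ preserves $X_T=\{x:d(o,x)\in T\}$.

Keep only the elements of $\mathcal R$ with $\ell(0)\in X_T$, and accordingly replace $U$ by its open and closed subset $\{\zeta:P_D\zeta\in X_T\}$. Take $t,t_0\in T$, and use counting measure along the flow. Assume that the resulting measure $m$ is finite and mixing for $(g^t)_{t\in T}$.

Then Theorem 1 holds with the same proof. The variable $u$ now ranges over $T$, the variables $v$ and $s$ range over $h(o)+T$, and we may take $\chi=\mathbf 1_{\{0\}}$. The set $\{s\ge t_0\}$ has empty boundary.

For $T=\mathbb Z$ this gives [PP24, Theorems 3.3(1) and 3.4(2)]. For $T=2\mathbb Z$ it gives their Theorems 3.3(2) and 3.4(3). Indeed, their parity hypothesis puts $\rho_\gamma(0)$ in $X_T$ for all $\gamma\in I_t$. Also $\|m\|$ is half the total Bowen–Margulis mass, since $g^1$ exchanges the two parities.

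### 4.2 Narrow convergence

**Proposition 3.** *If $\Gamma_D$ acts cocompactly on $\partial D$ and $\mu^{0+}_{t_0}$ is finite, then the convergence in Theorem 1(b) is narrow, in continuous or discrete time.*

*Proof.* We prove tightness by a version of Sullivan's shadow argument. Choose an even integer $R>0$ and $c>0$ with the following properties, where balls are closed.

- $\partial D\subset\Gamma_DB(o,R)$.
- For every $\xi'\in\partial_\infty X$, the set of $\eta$ whose line to $\xi'$ meets $B(o,R-1)$ has $\mu_o$-measure at least $c$.

For the second property, take two disjoint compact sets of positive $\mu_o$-measure. Every $\xi'$ is uniformly far from one of them, and (F3) applies.

Put $E_\gamma=\{\ell\in\mathcal G:\ell_+=\xi,\ \ell(-t)\in B(\gamma^{-1}o,R)\}$. By (1),
$$\tilde\mu^{0+}(E_\gamma)\ge c\,e^{-\delta(t+R)}.$$
Each line lies in $E_\gamma$ for at most $n_0=\#\{\gamma:d(o,\gamma o)\le2R\}$ elements $\gamma$.

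Represent each double coset in (b) by a $\gamma$ with $\rho_\gamma(0)\in B(o,R)$. The first components $\Gamma\rho_\gamma$ then stay in one compact set. Let $J_{t,r}$ be the set of representatives with $d(\rho_\gamma(t),\Gamma o)\ge r$.

The distance between asymptotic rays does not increase, so $d(\ell(0),\gamma^{-1}\rho_\gamma(t))\le2R$ for $\ell\in E_\gamma$. For $\gamma\in J_{t,r}$ and $k\in\Gamma_H$, the sets $kE_\gamma=E_{\gamma k^{-1}}$ therefore lie in
$$\{s\ge t_0-2R,\ \ d(\ell(0),\Gamma o)\ge r-2R\},$$
and they have multiplicity at most $n_0$. Integrating over the quotient by $\Gamma_H$ gives
$$c\,e^{-\delta(t+R)}\,\#J_{t,r}\le n_0\,\mu^{0+}_{t_0-2R}\big\{d(\ell(0),\Gamma o)\ge r-2R\big\}.$$
The measure on the right has total mass $e^{2\delta R}\|\mu^{0+}_{t_0}\|<\infty$. So the right side, which does not depend on $t$, tends to $0$ as $r\to\infty$. Since $m_\gamma\le1$, this proves tightness. ∎

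### 4.3 The weights

Let $N$ be the kernel of the action of $\Gamma$ on its limit set $\Lambda$.

**Proposition 4.** *In Theorem 1(b), $m_\gamma$ may be replaced by $m'_\gamma=1/\#(N\cap\Gamma_D\cap\gamma\Gamma_H\gamma^{-1})$. In particular, the weights may be omitted whenever $\Gamma$ acts faithfully on $\Lambda$.*

*Proof.* We first show that an element $k\in\Gamma$ of finite order lies in $N$ if its fixed set at infinity has positive $\mu_o$-measure.

By ergodicity there is a line $\ell$ with $k\ell_+=\ell_+$ whose forward orbit modulo $\Gamma$ accumulates at every point of $\operatorname{supp}m$. Having finite order, $k$ preserves the horospheres at $\ell_+$, so $d(k\ell(t),\ell(t))\to0$. Given a line $\ell'$ with endpoints in $\Lambda$, choose $\gamma_n$ and $t_n\to\infty$ with $\gamma_n^{-1}g^{t_n}\ell\to\ell'$. The elements $\gamma_n^{-1}k\gamma_n$ move each point of $\ell'$ by $o(1)$. By discreteness, one of them fixes $\ell'$.

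The fixed sets of the conjugates of $k$ thus cover $\Lambda$. By Baire's theorem, some conjugate $k'$ fixes pointwise a nonempty open set $O\subset\Lambda$. Take a loxodromic $b\in\Gamma$ with attracting point in $O$. The elements $b^{-n}k'b^n$ move $o$ a bounded distance, so one value occurs infinitely often. That value fixes $b^{-n}O$ for infinitely many $n$, and hence all of $\Lambda$. Since $N$ is normal, $k\in N$.

Now restrict $\rho_\gamma$ to a compact set. Only finitely many elements of $\Gamma$ fix a ray in this set. So $m'_\gamma/m_\gamma$ is bounded, and by the above it equals $1$ unless $\rho_\gamma$ lies in a fixed closed $\tilde\sigma^+$-null set. By (a) and the portmanteau theorem, the exceptional terms have mass tending to $0$ on compact sets. Thus (a) holds with the weights $m'_\gamma/m_\gamma$. These are constant on double cosets, so Step 4 applies. ∎

With the normalisation (2), the weights cannot be omitted for every group. Let a torsion-free nonuniform Fuchsian lattice $\Gamma_0$ act on $\mathbb H^3$, let $j$ be the reflection in its invariant plane, and put $\Gamma=\Gamma_0\times\langle j\rangle$. Take $D=H$ to be a cusp horoball. Every $m_\gamma$ equals $1/2$, so the unweighted sums converge to twice the nonzero limit in (b). For such groups, Theorem 1.1 of [PP24] must be read with the weights of their Theorem 3.4.

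## References

- [Bab02] M. Babillot, *On the mixing property for hyperbolic systems*, Israel J. Math. 129 (2002), 61–76.
- [BCZZ24] P.-L. Blayac, R. Canary, F. Zhu, A. Zimmer, *Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups*, arXiv:2404.09718.
- [Bou95] M. Bourdon, *Structure conforme au bord et flot géodésique d'un CAT(−1)-espace*, Enseign. Math. 41 (1995), 63–102.
- [BPP19] A. Broise-Alamichel, J. Parkkonen, F. Paulin, *Equidistribution and counting under equilibrium states in negative curvature and trees*, Progr. Math. 329, Birkhäuser, 2019.
- [DSU17] T. Das, D. Simmons, M. Urbański, *Geometry and dynamics in Gromov hyperbolic metric spaces*, Math. Surveys Monogr. 218, AMS, 2017.
- [Lut22] C. Lutsko, *Farey sequences for thin groups*, Int. Math. Res. Not. (2022); arXiv:1907.01854.
- [Mar04] G. Margulis, *On some aspects of the theory of Anosov systems*, Springer, 2004.
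- [Mar10] J. Marklof, *The asymptotic distribution of Frobenius numbers*, Invent. Math. 181 (2010), 179–207.
- [OS13] H. Oh, N. Shah, *Equidistribution and counting for orbits of geometrically finite hyperbolic groups*, J. Amer. Math. Soc. 26 (2013), 511–562.
- [PP17] J. Parkkonen, F. Paulin, *Counting common perpendicular arcs in negative curvature*, Ergodic Theory Dynam. Systems 37 (2017), 900–938.
- [PP24] J. Parkkonen, F. Paulin, *Joint partial equidistribution of Farey rays in negatively curved manifolds and trees*, Ergodic Theory Dynam. Systems (2024); arXiv:2212.09123. Theorem numbers refer to the December 2022 version.
- [Rob03] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).
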